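\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Sym}{S}
\newcommand{\FSym}{S_{\omega}}
\newcommand{\supp}{\mathrm{supt}}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\M}{\mathfrak M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zariski topologies on permutation groups]{Zariski topologies on permutation groups: a short proof of the Banakh--Guran--Protasov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Banakh, Guran and Protasov on groups $G$ of permutations of an infinite set that contain all finitely supported permutations. The theorem says that the topology $\Tau_p$ of pointwise convergence on $G$ equals the Zariski topology $\Z_G$ and its restricted version $\Z'_G$, but not the second restricted version $\Z''_G$. The equalities hold because six non-commutation conditions force $g(x)=y$, by the pigeonhole principle. The inequality holds because the transpositions moving a given point $\Z''_G$-converge to the identity. Dikranjan's conjecture that $\Tau_p$ is the coarsest Hausdorff group topology on $G$ follows, in its general form for [semi]-topological groups.
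\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Banakh, Guran and Protasov \cite{BGP}. Let $\Sym(X)$ be the group of all permutations of a set $X$, and let $\FSym(X)$ be the subgroup of those $g$ whose support $\supp(g)=\{x\in X:g(x)\ne x\}$ is finite. On any subgroup $G\subset\Sym(X)$ the sets
$$G(x,y)=\{g\in G:g(x)=y\},\qquad x,y\in X,$$
form a sub-base of a Hausdorff group topology $\Tau_p$, the {\em topology of pointwise convergence}.

Gaughan \cite{Gau} showed that every Hausdorff group topology on $\Sym(X)$ contains $\Tau_p$. The following extension was conjectured by Dikranjan and proved in \cite{BGP}.

\begin{theorem}[Banakh, Guran, Protasov]\label{dik}
If $G$ is a group with $\FSym(X)\subset G\subset\Sym(X)$, then every Hausdorff group topology on $G$ contains $\Tau_p$.
\end{theorem}

It is a consequence of a sharper result, \cite[Theorem 2.1]{BGP}, restated below as Theorem~\ref{main}. That result has two parts: $\Tau_p$ equals one restricted Zariski topology and, for infinite $X$, differs from another. Banakh and Mildenberger \cite{BM} obtained a version of the first part for groups containing the alternating group. Bardyla, Elliott, Mitchell and P\'eresse \cite{BEMP} strengthened the second part: by an inductive construction of partial bijections, they showed that the semigroup Zariski topology on $G$ is hyperconnected.

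In \cite{BGP} the first part is proved by contradiction. Pointwise stabilizers of triples are shown to be closed, so that they are nowhere dense unless they are open. Nowhere density is passed to finite unions of cosets, and a permutation avoiding such a union is then shown to violate a non-commutation condition. The second part is proved by sorting finitely many involutions into those of finite and of infinite support, and constructing a suitable permutation by induction.

Here each part takes one paragraph. For the first we write down an open neighborhood of a given element of $G(x,y)$ inside $G(x,y)$. This needs no closed subgroups, no nowhere dense sets, and not even shift-invariance of the topology. For the second, a single transposition replaces the inductive construction. No result from the literature is used.

The device of detecting overlapping supports by non-commutation is not new. It is applied to conjugates of transpositions in the last step of the proof of \cite[Lemma 2.5]{BGP}, and for homeomorphism groups it goes back at least to Kallman \cite{Kal}. Chang and Gartside \cite{CG} and Elliott \cite{Ell} use finitely many non-commutation conditions, together with the order on an interval or a circle, to keep a homeomorphism close to the identity. Lemma~\ref{open} can be viewed as a discrete counterpart of their arguments. Its new ingredient is the choice of supports, two pairs through $x$ and three pairs through $y$, for which counting alone gives $g(x)=y$.

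\section{Zariski topologies and pointwise convergence}

Let $G$ be a group with identity $1_G$. For $h,s,t\in G$ put
\begin{align*}
V(s,h)&=\{g\in G:gsg^{-1}\ne hsh^{-1}\},\\
W(s,t)&=\{g\in G:(gsg^{-1})t(gsg^{-1})^{-1}\ne t\}.
\end{align*}
Thus $g\in W(s,t)$ means that $gsg^{-1}$ does not commute with $t$. The three topologies compared in \cite{BGP} are:
\begin{itemize}
\item the {\em Zariski topology} $\Z_G$, generated by the sets $\{g\in G:w(g)\ne 1_G\}$, where $w(g)$ is a word in $g$, $g^{-1}$ and constants from $G$;
\item the {\em restricted Zariski topology} $\Z''_G$, generated by the sets $V(s,h)$ with $s^2=1_G$;
\item the {\em restricted Zariski topology} $\Z'_G$, generated by the sets $V(s,h)$ and $W(s,t)$ with $s^2=t^2=1_G$.
\end{itemize}
In a Hausdorff group topology, word maps are continuous and $G\setminus\{1_G\}$ is open, so every such topology contains $\Z_G$. Hence for any subgroup $G\subset\Sym(X)$,
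\begin{equation}\label{chain}
\Z''_G\subset\Z'_G\subset\Z_G\subset\Tau_p.
\end{equation}

\begin{theorem}[Banakh, Guran, Protasov]\label{main}
Let $|X|\ge3$, and let $G$ be a group with $\FSym(X)\subset G\subset\Sym(X)$. Then
$$\Z''_G\subset\Z'_G=\Z_G=\Tau_p,$$
and the inclusion is strict when $X$ is infinite.
\end{theorem}

We fix such $X$ and $G$ and prove three independent lemmas. For distinct $x,a\in X$ let $t_{x,a}\in G$ be the transposition of $x$ and $a$. We use the formula
$$g\,t_{x,a}\,g^{-1}=t_{g(x),g(a)},$$
and the fact that two transpositions commute if their supports are disjoint, and do not commute if their supports have exactly one common point.

\begin{lemma}\label{open}
If $X$ is infinite, then $G(x,y)$ is $\Z'_G$-open for all $x,y\in X$.
\end{lemma}

\begin{proof}
Given $f\in G(x,y)$, choose a $2$-element set $A\subset X\setminus\{x\}$ and a $3$-element set $B\subset X\setminus(\{y\}\cup f(A))$. The $\Z'_G$-open set
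$$U=\bigcap_{a\in A}\,\bigcap_{b\in B}W(t_{x,a},t_{y,b})$$
consists of those $g\in G$ for which $t_{g(x),g(a)}$ fails to commute with $t_{y,b}$ whenever $a\in A$ and $b\in B$. It contains $f$, because $\{f(x),f(a)\}\cap\{y,b\}=\{y\}$. Now let $g\in U$. For each $a\in A$ the pair $\{g(x),g(a)\}$ meets all three pairs $\{y,b\}$, $b\in B$. It is too small to contain $B$, so it contains $y$. Since $g$ cannot send both points of $A$ to $y$, we get $g(x)=y$. Thus $f\in U\subset G(x,y)$.
\end{proof}

\begin{lemma}\label{notopen}
If $X$ is infinite and $x\in X$, then every $\Z''_G$-neighborhood of $1_G$ contains $t_{x,y}$ for all but finitely many $y\in X\setminus\{x\}$. In particular, $G(x,x)$ is not $\Z''_G$-open.
\end{lemma}

\begin{proof}
It is enough to consider a sub-basic set $V(s,h)$ containing $1_G$. Then $s$ and $r=hsh^{-1}$ are distinct permutations. They differ at two points at least, so $s(z)\ne r(z)$ for some $z\ne x$. For any $y\notin\{x,z,s(z),r(z)\}$ the transposition $t=t_{x,y}$ fixes $z$, and
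$$tst^{-1}(z)=t(s(z))\in\{s(z),y\}.$$
Neither $s(z)$ nor $y$ equals $r(z)$. So $tst^{-1}\ne r$, that is, $t\in V(s,h)$.
\end{proof}

The finite case is the routine $T_1$ check, as in \cite[Lemma 2.3]{BGP}.

\begin{lemma}\label{finite}
If $X$ is finite, then $\Z''_G$ is discrete.
\end{lemma}

\begin{proof}
Let $f,h\in G$ be distinct, say $f(x)\ne h(x)$. As $|X|\ge3$, there is $a\ne x$ with $h(a)\ne f(x)$. The point $f(x)$ is moved by $t_{f(x),f(a)}$ and fixed by $t_{h(x),h(a)}$, so $V(t_{x,a},h)$ contains $f$. It does not contain $h$. Hence $\Z''_G$ is a $T_1$-topology on a finite set, and so is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For finite $X$, all topologies in \eqref{chain} are discrete by Lemma~\ref{finite}. For infinite $X$, Lemma~\ref{open} gives $\Tau_p\subset\Z'_G$, so $\Z'_G=\Z_G=\Tau_p$ by \eqref{chain}, and Lemma~\ref{notopen} gives $\Z''_G\ne\Tau_p$.
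\end{proof}

\begin{remark}
The same count proves $\Z_G=\Tau_p$ when $X$ is infinite and $G\subset\Sym(X)$ is only assumed to contain all $3$-cycles, which is the setting of \cite{BM}. Given $f\in G(x,y)$, take $3$-cycles $s_1,s_2$ whose supports $P_1,P_2$ meet exactly in $x$. Take $3$-cycles $t_1,\dots,t_4$ whose supports meet each other, and meet $f(P_1\cup P_2)$, exactly in $y$. Two $3$-cycles whose supports have exactly one common point do not commute, so $f$ lies in the $\Z_G$-open set $U=\bigcap_{i,j}W(s_i,t_j)$. For $g\in U$, each triple $g(P_i)$ meets all four sets $\supp(t_j)$ and hence contains $y$. Therefore $y\in g(P_1)\cap g(P_2)=\{g(x)\}$, and $U\subset G(x,y)$.
\end{remark}

\section{The minimality of $\Tau_p$ and the Markov topology}

For completeness we derive the two principal consequences of Theorem~\ref{main}, following \cite[\S\S3--4]{BGP}. A group with a topology is called {\em \textup{[}semi\textup{]}-topological} if the product $(g,h)\mapsto gh$ and the commutator $(g,h)\mapsto ghg^{-1}h^{-1}$ are separately continuous. Every topological group has this property, so the next theorem, which is \cite[Theorem 4.2]{BGP}, contains Theorem~\ref{dik}.

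\begin{theorem}\label{min}
Let $X$ be any set and $G$ a group with $\FSym(X)\subset G\subset\Sym(X)$. Among the $T_1$-topologies that make $G$ a \textup{[}semi\textup{]}-topological group, $\Tau_p$ is the coarsest.
\end{theorem}

\begin{proof}
The Hausdorff group topology $\Tau_p$ is one of these topologies. Let $\Tau$ be another. If $X$ is finite, then $\Tau$ is discrete, so assume that $X$ is infinite. For each $s\in G$ the map $\gamma_s:g\mapsto gsg^{-1}=(gsg^{-1}s^{-1})s$ is $\Tau$-continuous. Since points are $\Tau$-closed, the sets
$$V(s,h)=\gamma_s^{-1}\big(G\setminus\{hsh^{-1}\}\big)\quad\text{and}\quad W(s,t)=(\gamma_t\circ\gamma_s)^{-1}\big(G\setminus\{t\}\big)$$
are $\Tau$-open. By Theorem~\ref{main}, $\Tau_p=\Z'_G\subset\Tau$.
\end{proof}

The {\em Markov topology} $\M_G$ consists of the sets that are open in every Hausdorff group topology on $G$.

\begin{corollary}
If $G$ is a group with $\FSym(X)\subset G\subset\Sym(X)$, then $\Z_G=\M_G=\Tau_p$.
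\end{corollary}

\begin{proof}
We always have $\Z_G\subset\M_G\subset\Tau_p$. For finite $X$ the $T_1$-topology $\Z_G$ is discrete, and for infinite $X$ it equals $\Tau_p$ by Theorem~\ref{main}.
\end{proof}

\end{document}
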